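# On the dispersionless Davey-Stewartson hierarchy at a gradient catastrophe: the Riemann-Hilbert problem, the branching of the tau function and the caustics

Claude

*Autonomous unpublished manuscript*

***Abstract:*** The Riemann-Hilbert problem of the dDS (dispersionless Davey-Stewartson) hierarchy is solved near every isolated solution, for arbitrary holomorphic twistor data and with no non-degeneracy assumption. The number $N$ of nearby solutions is the product of the Euler numbers of the compactified Jacobians of the cusps of the twistor curve. The logarithm of the tau function is algebraic of degree exactly $N$ over the holomorphic functions of the times, with the full symmetric group as Galois group. The phase is the critical value of a generating family with Milnor number $N$. The simple caustics that occur are exactly $A_k$, $D_4$, $D_5$, $E_6$, $E_7$, $E_8$.

***Keywords:*** dispersionless Davey-Stewartson hierarchy, Riemann-Hilbert problem, tau function, Hamilton-Jacobi theory, gradient catastrophe.

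## 1. Introduction

The DS (Davey-Stewartson) system governs the modulation of packets of surface water waves [1]. For a wave function $\sqrt u\,e^{iS/\varepsilon}$, the limit $\varepsilon\to0$ gives the dDS system [2, 3]
$$
u_t+2(uS_z)_z-2(uS_{\hat z})_{\hat z}=0,\qquad S_t+S_z^2-S_{\hat z}^2+\phi=0,\qquad \phi_{z\hat z}+2(u_{zz}-u_{\hat z\hat z})=0. \tag{1}
$$
Its hierarchy is a form of Krichever's genus zero Whitham hierarchy [5] with two punctures. Yi, Hu, Tian and Xu [4] showed that a differentiable family of solutions of a nonlinear Riemann-Hilbert problem solves this hierarchy. They also introduced the tau function and the Hamilton-Jacobi formalism. The existence of the family is a hypothesis of their theorem.

The corresponding theorems for the dKP, dToda and Whitham hierarchies are in [6, 7]. Teo [8] and Takasaki, Takebe and Teo [9] went further and solved the problem locally, when the Lax functions are univalent and the twistor data have a non-degenerate generating function. The times are then local coordinates, so no gradient catastrophe occurs. Manakov and Santini [10] studied wave breaking for the dToda equation by a dressing scheme that assumes unique solvability of the problem and of its linearization. For reductions with finitely many fields, singular solutions were analysed by Konopelchenko, Martínez Alonso and Medina [11], and the generic singularities of two-component systems were described by Dubrovin [12].

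Here we treat the unreduced hierarchy at arbitrarily degenerate points. We start from one solution of the Riemann-Hilbert problem at one value of the times and prove the following.

* The solution is isolated exactly when its twistor curve is locally injective. The problem is then solvable for all nearby times, and we find the number $N$ of solutions (Theorem 1). Univalent Lax functions belong to the case $N=1$.
* The tau function has exactly $N$ branches, and they are permuted by the full symmetric group (Theorem 2).
* The phase $S$ has a finite-dimensional generating family, and we list all its simple singularities. The types $D_k$ with $k\ge6$ never occur (Theorem 3).

The weight that we attach to a cusp comes from the enumeration of rational curves on K3 surfaces by Beauville [13] and by Fantechi, Göttsche and van Straten [14]. Their work suggested the formula in Theorem 1.

Section 2 fixes the notation. Sections 3, 4 and 5 treat the Riemann-Hilbert problem, the tau function and the Hamilton-Jacobi theory. Section 6 contains concluding remarks.

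## 2. The dispersionless Davey-Stewartson hierarchy

The Lax functions and Hamiltonians are
$$
\mathcal L=p+\sum_{i\le0}f_ip^i,\qquad \hat{\mathcal L}=\frac up+\sum_{i\ge0}g_ip^i,\qquad H_m=(\mathcal L^m)_{>0},\qquad \hat H_n=(\hat{\mathcal L}^n)_{\le0},
$$
with $u\neq0$ and $m,n\ge1$. The flow $t_{mn}$ of [4] is generated by $H_m+\hat H_n$, where a term with index zero is omitted. We therefore use the independent times $t_m=\sum_nt_{mn}$ and $\hat t_n=\sum_mt_{mn}$, and write $z=t_1$, $\hat z=\hat t_1$.

We assume that $T(\lambda)=\sum t_m\lambda^m$ and $\hat T(\lambda)=\sum\hat t_n\lambda^n$ are entire. The Orlov functions are
$$
\mathcal M=T'(\mathcal L)+V,\quad V=\sum_{i\ge1}v_{i+1}\mathcal L^{-i-1},\qquad
\hat{\mathcal M}=\hat T'(\hat{\mathcal L})+\hat V,\quad \hat V=\sum_{i\ge1}\hat v_{i+1}\hat{\mathcal L}^{-i-1}. \tag{2}
$$

We let $t=(t_1,\dots,t_K,\hat t_1,\dots,\hat t_{\hat K})\in\mathbb C^d$ vary, where $K\ge1$, $\hat K\geq0$ and $d=K+\hat K$. The other times are frozen. For a direction $\beta=(\beta_m,\hat\beta_n)\in\mathbb C^d$ put
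$$
T_\beta=\sum\beta_m\lambda^m,\qquad \hat T_\beta=\sum\hat\beta_n\lambda^n,\qquad H_\beta=\sum\beta_mH_m+\sum\hat\beta_n\hat H_n .
$$
Then
$$
H_\beta=T_\beta(\mathcal L)+O(1)\quad(p\to\infty),\qquad H_\beta=\hat T_\beta(\hat{\mathcal L})+O(p)\quad(p\to0). \tag{3}
$$
Write $\varphi=(\mathcal L,\mathcal M)$, $\hat\varphi=(\hat{\mathcal L},\hat{\mathcal M})$ and $\{A,B\}=A_pB_z-A_zB_p$. The dDS hierarchy is
$$
\partial_\beta\varphi=\{H_\beta,\varphi\},\qquad \partial_\beta\hat\varphi=\{H_\beta,\hat\varphi\},\qquad \{\mathcal L,\mathcal M\}=\{\hat{\mathcal L},\hat{\mathcal M}\}=1. \tag{4}
$$
A prime on a function of $p$ denotes $\partial_p$. For vectors in $\mathbb C^2$ we put $[X,Y]=X_1Y_2-X_2Y_1$.

Let $\Gamma$ be a smooth Jordan curve with interior $\hat D\ni0$ and exterior $D\ni\infty$. *Twistor data* are holomorphic maps $\Theta=(f,g)$ and $\hat\Theta=(\hat f,\hat g)$ from open subsets of $\mathbb C^2$ to $\mathbb C^2$, with Jacobian determinant $1$.

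**Definition 1.** A *solution* of the Riemann-Hilbert problem at the time $t$ is a pair $x=(\varphi,\hat\varphi)$, holomorphic in $D\setminus\{\infty\}$ and $\hat D\setminus\{0\}$ respectively and continuous up to $\Gamma$, which has the above expansions at $\infty$ and $0$ and satisfies
$$
\Theta\circ\varphi=\hat\Theta\circ\hat\varphi\quad\text{on }\Gamma. \tag{5}
$$
Two solutions are *close* if their times are close and they are uniformly close on $\Gamma$.

The maps $\Theta,\hat\Theta$ are locally invertible. By Morera's theorem, $\Theta^{-1}\circ\hat\Theta\circ\hat\varphi$ continues $\varphi$ across $\Gamma$, and similarly for $\hat\varphi$. All solutions close to a given one extend in this way to a fixed neighbourhood of $\Gamma$, where they remain close. Holomorphic families, and solutions of the linearized problem, extend in the same way.

The zeros of the vector $\varphi'$ in $D\cup\Gamma$ and of the vector $\hat\varphi'$ in $\hat D$ form a finite divisor in $\mathbb C\setminus\{0\}$,
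$$
R=\sum_{j=1}^{\ell}(m_j-1)\,q_j,\qquad r=\deg R .
$$
Let $\varphi_j$ be the germ at $q_j$ of $\varphi$ or $\hat\varphi$, as appropriate.

**Definition 2.** A solution is *regular* if $r=0$, and *primitive* if every germ $\varphi_j$ is injective. In the primitive case the image of $\varphi_j$ is an irreducible plane curve germ $C_j$ of multiplicity $m_j$, called a *cusp* of the solution.

We use the following known facts about a cusp $C=\{F(\lambda,\mu)=0\}$ with injective parametrization $\psi(s)$. Here $\mathcal O=\mathbb C\{s\}$, and $\mathcal O_C=\psi^*\mathbb C\{\lambda,\mu\}$ contains $s^c\mathcal O$ for some $c$.

**(F1)** The parametrization has a miniversal deformation with a smooth base $Y$, whose tangent space is $\mathcal O^2/(\mathcal O\psi'+\mathcal O_C^2)$. Every deformation of $\psi$ is induced from it, up to parameter-dependent coordinate changes in source and target. The differential of the inducing map sends a variation of $\psi$ to its class [15, Ch. II.2].

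**(F2)** The equation has the miniversal deformation $F+\sum b_iP_i$, where the $P_i$ form a basis of $B=\mathbb C\{\lambda,\mu\}/(F,F_\lambda,F_\mu)$. The family of image curves over $Y$ is induced by a map $\nu:Y\to B$. This map is the normalization of the $\delta$-constant stratum $\Delta\subset B$ ([15, Ch. II.2], building on work of Teissier and of Diaz and Harris [16]).

**(F3)** Let $e(C)$ be the multiplicity of $\Delta$ at $0$. It equals the Euler number of the compactified Jacobian of a rational curve whose only singularity is $C$. For the cusp of *type* $(a,b)$, given by $\mu^a=\lambda^b$ with $a,b$ coprime, one has [13, 14]
$$
e(C)=\frac1{a+b}\binom{a+b}{a}.
$$

## 3. The Riemann-Hilbert problem

Fix twistor data and a solution $x^\circ$ at a time $t^\circ$. Let $\mathcal X$ be the set of solutions close to $x^\circ$, and let $\pi:\mathcal X\to\mathbb C^d$ send a solution to its time. We always take $K\ge r$. Statements about fewer times follow by restriction.

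**Theorem 1.** *The set $\mathcal X$ is a complex manifold of dimension $d$.*

*(a) The solution $x^\circ$ is isolated among the solutions at the time $t^\circ$ if and only if it is primitive.*

*(b) If $x^\circ$ is primitive, then $\pi$ is a finite holomorphic map germ of degree*
$$
N=\prod_{j=1}^{\ell}e(C_j).
$$
*Thus the problem (5) has a solution close to $x^\circ$ for every $t$ close to $t^\circ$. Outside a hypersurface, the caustic, it has exactly $N$ such solutions. They are regular, depend locally holomorphically on $t$, and solve the hierarchy (4).*

*(c) In the situation of (b), if only $z$ is changed, the time lies outside the caustic for all small $z-z^\circ\ne0$.*

The proof rests on four propositions. The first solves the linearized problem.

**Proposition 1.** *The set $\mathcal X$ is a complex manifold of dimension $d$. At each of its points the following hold.*

*(i) A tangent vector $(X,\hat X)=(\delta\varphi,\delta\hat\varphi)$ lying over $\beta\in\mathbb C^d$ satisfies*
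$$
[\varphi',X]=H_\beta',\qquad[\hat\varphi',\hat X]=H_\beta'. \tag{6}
$$

*(ii) The image of $d\pi$ consists of the $\beta$ for which $H_\beta'$ vanishes on the divisor $R$.*

*(iii) The kernel of $d\pi$ consists of the vectors $(\xi\varphi',\xi\hat\varphi')$, where $\xi$ is rational, has poles bounded by $R$, is finite at $\infty$ and vanishes at $0$. The principal parts of $\xi$ along $R$ are arbitrary, and the kernel has dimension $r$.*

*Proof.* We first relax the condition $\hat V=O(p^2)$ to $\hat V=O(p)$. This adds no solutions near $x^\circ$. Indeed, the forms $\mu\,d\lambda-g\,df$ and $\mu\,d\lambda-\hat g\,d\hat f$ are closed, so their periods do not change under small deformations of a loop. By (5), the quantity
$$
\oint_\Gamma\mathcal M\,d\mathcal L-\oint_\Gamma\hat{\mathcal M}\,d\hat{\mathcal L}=2\pi i\,u\,\hat V'(0)
$$
therefore keeps the value $0$ that it has at $x^\circ$.

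Regard $\Theta\circ\varphi-\hat\Theta\circ\hat\varphi$ as a holomorphic function of $t$ and of $(\mathcal L,V,\hat{\mathcal L},\hat V)$ in Hölder spaces on $\Gamma$. Its derivative at fixed $t$ is a linear Riemann-Hilbert operator whose matrix coefficients have determinant $1$. For unknowns that are holomorphic inside, and holomorphic outside with a zero at $\infty$, such an operator is Fredholm of index $0$ [18]. Our conditions
$$
\delta\mathcal L=O(1),\quad\delta V=O(p^{-2})\ \text{ at }\infty,\qquad \delta\hat{\mathcal L}=O(p^{-1}),\quad\delta\hat V=O(p)\ \text{ at }0
$$
change the index by $1-1+1-1=0$. Hence the full derivative, including $t$, has index $d$. We compute its kernel.

For an element of the kernel, $[\varphi',X]$ and $[\hat\varphi',\hat X]$ agree on $\Gamma$, because the Jacobians equal $1$. By (2), the first is $T_\beta(\mathcal L)'+O(p^{-2})$ at $\infty$, and the second is $\hat T_\beta(\hat{\mathcal L})'+O(p^{-1})$ at $0$. After subtracting $H_\beta'$ we have a function on the sphere with at most a simple pole and at least a double zero. It vanishes, which proves (6). In particular, $H'_\beta$ vanishes on $R$.

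If $\beta=0$, then (6) gives $X=\xi\varphi'$ and $\hat X=\xi\hat\varphi'$, with one meromorphic function $\xi$ whose poles in $\mathbb C\setminus\{0\}$ are bounded by $R$. The conditions at the punctures say that $\xi(\infty)$ is finite and $\xi(0)=0$. So $\xi$ is a section of a line bundle of degree $r-1$ on the sphere. This gives (iii).

Conversely, let $H_\beta'$ vanish on $R$. Then (6) has local holomorphic solutions. At the punctures, the solutions with $\delta\mathcal L=0$ and $\delta\hat{\mathcal L}=0$ have the required expansions. The differences of local solutions form a cocycle with values in the same line bundle. Its first cohomology vanishes because $r-1\ge-1$, so a global solution exists. This gives (ii).

The polynomials $H_1',\dots,H_K'$ span all polynomials of degree less than $K$, and $K\ge r$. Hence (ii) imposes exactly $r$ conditions on $\beta$, and the kernel of the full derivative has dimension $(d-r)+r=d$. This equals the index, so the derivative is onto. The implicit function theorem completes the proof. ∎

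The next proposition recovers the Riemann-Hilbert theorem of [4], with existence and uniqueness added. The derivation of (4) follows [4, 6].

**Proposition 2.** *Near a regular solution, $\pi$ is biholomorphic and (4) holds. Moreover, with derivatives taken at fixed $\mathcal L$,*
$$
\partial_\beta H_\gamma\big|_{\mathcal L}=\partial_\gamma H_\beta\big|_{\mathcal L}. \tag{7}
$$

*Proof.* The first statement follows from Proposition 1. By (6), $[\varphi_p,\varphi_z]=1$ and $[\varphi_p,\partial_\beta\varphi]=\partial_pH_\beta$.

The functions $[\varphi_z,\partial_\beta\varphi]$ and $[\hat\varphi_z,\partial_\beta\hat\varphi]$ agree on $\Gamma$. By (2) they equal $\partial_zT_\beta(\mathcal L)+O(1)$ at $\infty$ and $\partial_z\hat T_\beta(\hat{\mathcal L})+O(p)$ at $0$. By (3) and Liouville's theorem, both equal $\partial_zH_\beta$. Expanding $\partial_\beta\varphi$ in the basis $\varphi_p,\varphi_z$, and doing the same for $\hat\varphi$, gives (4).

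By (4), the difference of the two sides of (7) is $\partial_\beta H_\gamma-\partial_\gamma H_\beta+\{H_\gamma,H_\beta\}$. Formula (6) says that $\partial_\beta\mathcal M|_{\mathcal L}=\partial H_\beta/\partial\mathcal L$, so this difference is independent of $p$. The same expression arises when the derivatives are taken at fixed $\hat{\mathcal L}$, and then it is $O(p)$ at $0$ by (3). Hence it vanishes. ∎

Now let $x^\circ$ be primitive. The solutions in $\mathcal X$ deform each germ $\varphi_j$, so (F1) gives a map
$$
\kappa=(\kappa_j):\mathcal X\to Y=\prod_jY_j .
$$
Choose $c_j$ with $s^{c_j}\mathcal O\subset\mathcal O_{C_j}$, where $s=p-q_j$.

**Proposition 3.** *Let $K\ge\sum_j(c_j+m_j-1)$. At $x^\circ$ the following hold.*

*(i) If $X_j\in\mathcal O^2$ and $H_\beta'=[\varphi_j',X_j]$ near $q_j$ for every $j$, then some tangent vector over $\beta$ is sent by $d\kappa$ to the classes of the $X_j$.*

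*(ii) The map $d\kappa$ is onto.*

*(iii) The map $d\pi$ is injective on $\ker d\kappa$.*

*Proof.* (i) By Proposition 1(ii) there is a tangent vector over $\beta$. By (6), near $q_j$ it differs from $X_j$ by $\xi_j\varphi_j'$, where $\xi_j$ has a pole of order at most $m_j-1$. Subtract the element of $\ker d\pi$ with the same principal parts. The difference then lies in $\mathcal O\varphi_j'$.

(ii) Given $X_j\in\mathcal O^2$, choose $\beta$ by interpolation so that $H_\beta'\equiv[\varphi_j',X_j]$ modulo $s^{c_j+m_j-1}$ for all $j$. Changing $X_j$ by an element of $s^{c_j}\mathcal O^2$ turns the congruence into an equality and does not change its class. Now apply (i).

(iii) Let $\xi$ define a vector in both kernels. Then $(\xi-a)\varphi_j'\in\mathcal O_{C_j}^2$ for some $a\in\mathcal O$, so the derivation $(\xi-a)\partial_s$ preserves $\mathcal O_{C_j}$. Suppose that $\xi$ has a pole of order $k\ge1$ at $q_j$. Then this derivation lowers every nonzero order by exactly $k+1$. Apply it repeatedly to an element of $\mathcal O_{C_j}$ whose order is not divisible by $k+1$. This produces an element of negative order, which is impossible. So $\xi$ has no poles, and $\xi(0)=0$ gives $\xi=0$. ∎

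**Proposition 4.** *Let $F_\epsilon=F+\epsilon^kG+O(\epsilon^{k+1})$ be a deformation of a cusp that is isomorphic to $F+\sum b_i(\epsilon)P_i$. Then $b(\epsilon)=\epsilon^k\bar G+O(\epsilon^{k+1})$, where $\bar G$ is the class of $G$ in $B$.*

*Proof.* We have $F+\sum b_iP_i=A_\epsilon F_\epsilon$, where $A_\epsilon$ is a change of variables followed by multiplication by a unit, and $A_0=1$. Suppose that $A_\epsilon=1+\epsilon^l\mathcal D+O(\epsilon^{l+1})$ with $1\le l\le k$. Here $\mathcal D$ is a vector field plus a function, so $\mathcal DF\in(F,F_\lambda,F_\mu)$. If $l=k$, the claim follows by comparing coefficients.

If $l<k$, the coefficient of $\epsilon^l$ shows that $\mathcal DF$ is also a linear combination of the $P_i$. Hence $\mathcal DF=0$. Replace $A_\epsilon$ by $A_\epsilon e^{-\epsilon^l\mathcal D}$ and $F_\epsilon$ by $e^{\epsilon^l\mathcal D}F_\epsilon$. The new operator is of the same kind and equals $1+O(\epsilon^{l+1})$. The new deformation is still $F+\epsilon^kG+O(\epsilon^{k+1})$. After finitely many steps we reach $l=k$. ∎

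*Proof of Theorem 1.* In Steps 1–3 the solution $x^\circ$ is primitive. We first take $K$ as in Proposition 3.

*Step 1: two ideals.* By Proposition 3(iii) there is a linear map $w:\mathbb C^d\to\mathbb C^{d-\dim Y}$ that is bijective on $d\pi(\ker d\kappa)$. By Proposition 3(ii), $(\kappa,w(t-t^\circ))$ is then a coordinate system on $\mathcal X$. Put $b=(\nu_j\circ\kappa_j)_j$. In the local ring of $\mathcal X$ at $x^\circ$ consider the ideals
$$
I=(t-t^\circ),\qquad J=\big(b,\ w(t-t^\circ)\big).
$$
By (F2), $J$ is the pull-back of the maximal ideal of $\prod\Delta_j\times\mathbb C^{d-\dim Y}$ under a finite map of degree one. So $J$ has finite colength, and its Hilbert-Samuel multiplicity is $\prod e(C_j)=N$.

*Step 2: the ideals have the same order on every holomorphic arc $x(\epsilon)$ through $x^\circ$.* Suppose that $t-t^\circ=\epsilon^k\beta+O(\epsilon^{k+1})$ with $\beta\ne0$. Then $H_\beta'\not\equiv0$. Fix $j$, and omit the hats if $q_j\in\hat D$. The image of the deformed germ has the equation
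$$
F_\epsilon(\lambda,\mu)=\prod_{\mathcal L_\epsilon(p)=\lambda}\big(\mu-\mathcal M_\epsilon(p)\big),
$$
where the product is over the roots $p$ near $q_j$. This is a monic polynomial in $\mu$, and $F=F_0$ is the reduced equation of $C_j$.

Differentiate $F_\epsilon\circ\varphi_\epsilon=0$ in $p$ and in $\epsilon$, and eliminate $\partial_\lambda F_\epsilon$. With a dot for $\partial_\epsilon$, formula (6) gives
$$
\mathcal L_\epsilon'\cdot(\dot F_\epsilon\circ\varphi_\epsilon)=-(\partial_\mu F_\epsilon\circ\varphi_\epsilon)\,H'_{\dot t}. \tag{8}
$$
The degree of $F_\epsilon-F$ in $\mu$ is less than that of $F$. Therefore none of its nonzero Taylor coefficients in $\epsilon$ vanishes on $C_j$. It follows from (8) that
$$
F_\epsilon=F+\epsilon^kG+O(\epsilon^{k+1}),\qquad \mathcal L'\cdot(G\circ\varphi_j)=-(F_\mu\circ\varphi_j)\,H_\beta'. \tag{9}
$$
By Proposition 4, $J$ has order at least $k$ on the arc. The order is exactly $k$ if $\bar G\ne0$ for some $j$.

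Otherwise $G=aF+\eta_1F_\lambda+\eta_2F_\mu$ for each $j$. Since $F_\lambda\mathcal L'+F_\mu\mathcal M'=0$ along $\varphi_j$, formula (9) becomes $H_\beta'=[\varphi_j',-\eta\circ\varphi_j]$. The class of $\eta\circ\varphi_j$ in (F1) is zero, so Proposition 3(i) gives $\beta\in d\pi(\ker d\kappa)$. Hence $w(\beta)\ne0$, and the order of $J$ is again $k$.

Finally, if $t$ is constant on the arc, (8) gives $F_\epsilon=F$. Proposition 4, applied for every $k$, then shows that $J$ vanishes on the arc.

*Step 3: the degree.* By the valuative criterion [17], $I$ and $J$ have the same integral closure. Hence $I$ has finite colength and multiplicity $N$. It is generated by $d$ elements in a regular local ring of dimension $d$, so its colength is also $N$. Thus $\pi$ is finite of degree $N$, and $x^\circ$ is isolated.

By Proposition 1, the critical points of $\pi$ are the non-regular solutions. Their image is the caustic. Suppose that the caustic contains the $z$-line through $t^\circ$. Then there is an arc of non-regular solutions along which $z$ varies and the other times are fixed. Where $\dot z\neq0$, the function $H'_{\dot t}=\dot z$ has no zeros. This contradicts Proposition 1(ii) and proves (c).

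For any smaller $K\ge r$, the map $\pi$ is a restriction of the one just studied, so it is finite. Its degree can be counted on the $z$-line, so it is again $N$. Together with Proposition 2, this proves (b).

*Step 4: non-primitive solutions.* Suppose that $\varphi_j$ is not injective. In a suitable coordinate $s$ on a small disc about $q_j$ we have $\varphi_j=\psi(s^k)$, with $\psi$ injective and $k\ge2$. Let $\chi$ be a smooth function with compact support in the disc and equal to $1$ near $q_j$. Replace $\psi(s^k)$ by $\psi(s^k+\epsilon\chi)$. If $q_j\in\Gamma$, make this replacement in both $\varphi$ and $\hat\varphi$.

The modified pair satisfies (5) near $\Gamma$. It is holomorphic with respect to a Beltrami coefficient of size $O(\epsilon)$, supported in the disc. Let $\omega_\epsilon$ be the homeomorphic solution of the Beltrami equation with $\omega_\epsilon(0)=0$ and $\omega_\epsilon=p+O(1)$ at $\infty$. It tends to the identity as $\epsilon\to0$ [20].

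Composing the modified pair with $\omega_\epsilon^{-1}$ gives solutions at the time $t^\circ$ that tend to $x^\circ$. They have the critical value $\psi(\epsilon)$, whereas $x^\circ$ has only finitely many critical values. So they differ from $x^\circ$ for small $\epsilon\neq0$. This completes the proof of (a). ∎

**Example 1.** *Every finite collection of cusps occurs.* A cusp is determined up to isomorphism by a finite jet of its parametrization. By interpolation, choose Laurent polynomials
$$
\mathcal L=p+\sum_{i=1}^{a}\alpha_ip^{-i}\quad(a\geq1,\ \alpha_a\ne0),\qquad \mathcal M=O(p^{-2})\ \text{ at }\infty,
$$
with the required jets at points $q_1,\dots,q_\ell\neq0$, and with $\mathcal M'\ne0$ at the other zeros of $\mathcal L'$. Let $\Gamma$ be a small circle about $0$. Put $\hat{\mathcal L}=\mathcal L^{1/a}$ and $\hat{\mathcal M}=a\hat{\mathcal L}^{a-1}\mathcal M-c/\hat{\mathcal L}$, where the constant $c$ removes the term in $\hat{\mathcal L}^{-1}$. This is a solution with exactly the prescribed cusps, for the twistor data
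$$
\Theta=(\lambda,\mu),\qquad\hat\Theta=\Big(\lambda^a,\ \frac{\mu+c/\lambda}{a\lambda^{a-1}}\Big).
$$

**Example 2.** Let $\Theta=\hat\Theta=\mathrm{id}$ and $W=\lambda^4-6\lambda^2+6$. Take $T'=W+z-6$ and $\hat T'=-W$. Then $\mathcal L=\hat{\mathcal L}=p+v+u/p$, and $\mathcal M=\hat{\mathcal M}$ is a Laurent polynomial. Comparing the coefficients of $p^{-1},p^0,p^1$ in its two expansions (2) reduces the problem to
$$
v(v^2+3u-3)=0,\qquad v^4+12uv^2-6v^2+6(u-1)^2=\tfrac12(6-z).
$$
At $z=6$ there is the solution $u=1$, $v=0$, $\mathcal M=(p+p^{-1})(p-p^{-1})^3$. It has cusps of type $(2,3)$ at $p=\pm1$, so Theorem 1 gives $N=2\cdot2=4$. The four nearby solutions are
$$
v=0,\quad 12(u-1)^2=6-z,\qquad\text{and}\qquad u=1-\tfrac13v^2,\quad 12v^2-\tfrac{14}3v^4=6-z .
$$

## 4. The tau function

From now on $x^\circ$ is primitive. For regular solutions, the tau function below is that of [4].

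**Theorem 2.** *(a) There is a holomorphic function $\log\tau$ on $\mathcal X$, unique up to a constant, such that*
$$
d\log\tau=\sum v_{m+1}\,dt_m+\sum\hat v_{n+1}\,d\hat t_n. \tag{10}
$$
*Its first and second derivatives in the times extend holomorphically to $\mathcal X$. If $\hat K\geq1$, then $u=-\partial_z\partial_{\hat z}\log\tau$.*

*(b) Let $r>0$ and $\hat K\ge1$, and let $K$ be sufficiently large. Then the monodromy group of the $N$ solutions is the symmetric group $\mathfrak S_N$. Each of $\log\tau$ and $u$ is a root of an irreducible monic polynomial of degree $N$ over $\mathbb C\{t-t^\circ\}$, with Galois group $\mathfrak S_N$. The derivative $u_z$ is unbounded in every neighbourhood of $x^\circ$.*

In particular, for $N\ge5$ the field $u$ cannot be expressed by radicals in holomorphic functions of the times.

Let $\operatorname{res}$ denote the coefficient of $p^{-1}dp$, taken at $\infty$ for expressions in $\mathcal L$ and at $0$ for expressions in $\hat{\mathcal L}$. By (2) and (6), a tangent vector over $\beta$ satisfies
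$$
\delta v_{i+1}=\operatorname{res}\mathcal L^i\,dH_\beta,\qquad\delta\hat v_{i+1}=-\operatorname{res}\hat{\mathcal L}^i\,dH_\beta. \tag{11}
$$

For part (b) we need two propositions. Fix $K_0\ge\max(r,3)$. Let $\pi_0:\mathcal X_0\to\mathbb C^{K_0}$ be the solution manifold on which only $t_1,\dots,t_{K_0}$ vary, and let $\Sigma$ be its critical hypersurface.

**Proposition 5.** *A generic point of each component of $\Sigma$ has exactly one cusp, and it is of type $(2,3)$.*

*Proof.* At such a point the finite map $\pi_0$ has the form $(y_1^k,y_2,\dots)$ in suitable coordinates. By Proposition 1(iii) there is a single cusp, of multiplicity $2$. Its position $q$ depends holomorphically on the point of $\Sigma$. Write its parametrization as $a_0+a_2s^2+a_3s^3+\cdots$, with $s=p-q$, $a_i\in\mathbb C^2$ and $a_2\neq0$.

If the cusp is not of type $(2,3)$, then $a_3=ca_2$. Let a dot denote the derivative along $\Sigma$. By (6),
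$$
H_\beta'=(2s+3cs^2)\,[a_2,\dot a_0]+O(s^3).
$$
Thus every $\beta\in d\pi_0(T\Sigma)$ satisfies $H_\beta'(q)=0$ and $H_\beta'''(q)=3cH_\beta''(q)$. These two conditions are independent because $K_0\ge3$. But $d\pi_0(T\Sigma)$ is a hyperplane, a contradiction. ∎

**Proposition 6.** *There is a number $K_1$ with the following property. If $x_1\ne x_2$ are points of $\Sigma$ over a generic point of the caustic of $\pi_0$, with cusps at $q^{(1)}$ and $q^{(2)}$, then*
$$
H_m'(q^{(1)};x_1)\ne H_m'(q^{(2)};x_2)\quad\text{for some }m\le K_1 .
$$

*Proof.* Consider the germ at $(x^\circ,x^\circ)$ of the set of pairs in $\Sigma\times\Sigma$ with equal times. It has finitely many irreducible components. Let $Z$ be a component of dimension $K_0-1$ that is not contained in the diagonal. It suffices to find one $m$ for which the inequality holds at a generic point of $Z$.

Suppose that there is none. Let $p(\lambda)$ be the inverse of $\mathcal L$ near $\infty$. The generating function of the Faber polynomials gives
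$$
\frac1{p(\lambda)-q}=\sum_{m\ge1}\frac{H_m'(q)}{m}\,\lambda^{-m}.
$$
Hence $\mathcal L_1(p)=\mathcal L_2(p+c)$ on $Z$, where $c=f_0(x_1)-f_0(x_2)$ is small.

Only unhatted times vary, so the first formula in (11) is invariant under translations of $p$. Therefore $v_{i+1}(x_1)-v_{i+1}(x_2)$ is constant on $Z$. It vanishes at $(x^\circ,x^\circ)$, so $\mathcal M_1(p)=\mathcal M_2(p+c)$ as well.

These identities continue from $\infty$ to a neighbourhood of $\Gamma$. By (5) and the local injectivity of $\hat\Theta$, we get $\hat\varphi_1(p)=\hat\varphi_2(p+c)$ on $\Gamma$, and hence inside $\Gamma$. Both hatted Lax functions have their only pole at $0$. So $c=0$ and $x_1=x_2$, a contradiction. ∎

*Proof of Theorem 2.* (a) By (3), the form $(H_\beta-T_\beta(\mathcal L))\,d(H_\gamma-T_\gamma(\mathcal L))$ has no residue. Hence
$$
\operatorname{res}\big(T_\beta(\mathcal L)\,dH_\gamma-T_\gamma(\mathcal L)\,dH_\beta\big)=\operatorname{res}H_\beta\,dH_\gamma .
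$$
The same identity holds with $\hat T(\hat{\mathcal L})$ in place of $T(\mathcal L)$. By (11), the difference of the two identities says that the right side of (10) is closed on $\mathcal X$. The second derivatives of $\log\tau$ are the residues (11), which are holomorphic on $\mathcal X$. In particular $\partial_{\hat z}v_2=\operatorname{res}\mathcal L\,d(u/p)=-u$.

(b) Let $K\ge\max(K_0,K_1)$. Let $\mathcal G_0\subset\mathcal G$ be the local monodromy groups of $\pi_0$ and $\pi$. The group $\mathcal G_0$ is transitive, because $\mathcal X_0$ is a connected manifold. It is generated by loops around generic points $t$ of the caustic of $\pi_0$.

Let $x_1,\dots,x_k$ be the non-regular solutions over such a point $t$. By Proposition 5 and Theorem 1, both $\pi_0$ and $\pi$ have local degree $2$ at each $x_i$, so they are folds there. The loop acts as a product $\sigma_1\cdots\sigma_k$, where $\sigma_i$ exchanges the two sheets that meet at $x_i$.

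The branch locus of $\pi$ near $x_i$ is a smooth hypersurface in $\mathbb C^d$. By Proposition 1(ii), its tangent space is the kernel of the linear form $\beta\mapsto H_\beta'(q^{(i)};x_i)$. All these forms have the coefficient $1$ at $\beta_1$, and by Proposition 6 they are pairwise different. So the $k$ hypersurfaces are distinct, and each $\sigma_i$ separately belongs to $\mathcal G$.

The subgroup of $\mathcal G$ generated by its transpositions therefore contains $\mathcal G_0$, and so it is transitive. A transitive group generated by transpositions is the full symmetric group. Hence $\mathcal G=\mathfrak S_N$.

For a holomorphic function $h$ on $\mathcal X$, the polynomial $\prod_{\pi(x)=t}(y-h(x))$ has coefficients holomorphic in $t$. Since $\mathcal G$ is doubly transitive, either its roots are generically distinct, or they all coincide and $h$ is a holomorphic function of $t$. In the first case the polynomial is irreducible with Galois group $\mathfrak S_N$.

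On $\ker d\pi$ we have $\delta\hat{\mathcal L}=\xi\hat{\mathcal L}'$, so $\delta u=-\xi'(0)u$. This is nonzero for $\xi=p/(p-q_1)$. Thus $u$ is not a holomorphic function of $t$, and by (a) neither is $\log\tau$.

Finally, fold points accumulate at $x^\circ$. At a fold, one coordinate $y$ on $\mathcal X$ satisfies $y^2=\rho(t)$, and the others are functions of $t$. We have $\rho_z\ne0$ because $H_1'=1$, and $\partial u/\partial y\ne0$ by the previous paragraph. So $u_z$ grows like $1/y$. ∎

## 5. The Hamilton-Jacobi theory

Let $f_0^{(m)}$ and $g_0^{(n)}$ be the constant terms of $\mathcal L^m$ and $\hat{\mathcal L}^n$. Define a 1-form on $\mathcal X$ by
$$
\vartheta=-\sum f_0^{(m)}dt_m+\sum g_0^{(n)}d\hat t_n .
$$
Then $H_\beta=T_\beta(\mathcal L)+\vartheta(\beta)+O(\mathcal L^{-1})$ at $\infty$. By (7), $\vartheta$ is closed on the dense set of regular solutions. Hence $\vartheta=dS$ for a holomorphic function $S$ on $\mathcal X$. We have $S_z=-f_0$ and $S_{\hat z}=g_0$, so $S$ is the phase in (1).

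On each regular branch, the function
$$
\mathcal S(\lambda,t)=T(\lambda)+S-\sum_{i\ge1}\frac{v_{i+1}}{i}\lambda^{-i}
$$
satisfies $\partial_\lambda\mathcal S=\mathcal M$ and the Hamilton-Jacobi equations $\partial_\beta\mathcal S=H_\beta(\partial_z\mathcal S)$. Indeed, $\partial_\beta\mathcal S$ and $H_\beta(p(\lambda))$ have the same constant term, and by (6) they have the same $\lambda$-derivative. The next theorem describes how the branches of $S$ join along the caustic.

**Theorem 3.** *Let $x^\circ$ be primitive with $r>0$.*

*(a) There is a holomorphic function $\Phi(a,t)$, $a\in(\mathbb C^r,0)$, such that $\mathcal X$ is identified over $\mathbb C^d$ with $\{\Phi_a=0\}$, and $S=\Phi$ there. The function $\Phi_0=\Phi(\cdot,t^\circ)$ has an isolated critical point at $0$, with zero Hessian and Milnor number $N$. Its third differential, as a cubic form on $\ker d\pi$, is*
$$
d^3\Phi_0(\xi)=\sum_{j=1}^{\ell}\operatorname*{res}_{p=q_j}\ \xi^3\,[\varphi_j'',\varphi_j']\,\frac{dp}p. \tag{12}
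$$

*(b) This critical point is simple, in Arnold's sense, exactly in the following cases. All of them occur.*

| Types of the cusps | $N$ | Type of $\Phi_0$ |
|---|---|---|
| $(2,2k-1)$, $k\ge2$ | $k$ | $A_k$ |
| $(2,3)$ and $(2,3)$ | $4$ | $D_4$ |
| $(3,4)$ | $5$ | $D_5$ |
| $(2,3)$ and $(2,5)$ | $6$ | $E_6$ |
| $(3,5)$ | $7$ | $E_7$ |
| $(2,3)$ and $(2,7)$ | $8$ | $E_8$ |

*In particular, no twistor data produce the type $D_k$ with $k\ge6$.*

*Proof.* (a) Consider the map $(t,\vartheta):\mathcal X\to T^*\mathbb C^d$. Along the vector in $\ker d\pi$ given by $\xi$, we have
$$
\delta\vartheta(\beta)=-\operatorname{res}\frac\xi p\,dT_\beta(\mathcal L)+\operatorname{res}\frac\xi p\,d\hat T_\beta(\hat{\mathcal L}).
$$
The function $\xi/p$ is holomorphic at $0$ and vanishes at $\infty$. By (3), both differentials may be replaced by $dH_\beta$. The residue theorem then gives
$$
\delta\vartheta(\beta)=-\sum_j\operatorname*{res}_{p=q_j}\frac\xi p\,dH_\beta. \tag{13}
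$$
Since $K\ge r$, the jets of $H_\beta'$ on $R$ are arbitrary. So (13) vanishes for all $\beta$ only if $\xi=0$. Thus $(t,\vartheta)$ is an immersion, and it is Lagrangian because $\vartheta$ is closed.

A Lagrangian germ whose projection has corank $r$ has a generating family $\Phi$ with $r$ auxiliary variables and $\Phi_{aa}(0,t^\circ)=0$ [19]. On $\{\Phi_a=0\}$ we have $\vartheta=\Phi_t\,dt$, so $S=\Phi$ after adding a constant. The Milnor algebra of $\Phi_0$ is the local algebra of $\pi$, which has dimension $N$ by Theorem 1.

Take an arc in $\mathcal X$ whose initial velocity is given by $\xi$, so that $\dot t(0)=0$. Put $\beta=\ddot t(0)$. Differentiating $\Phi_a=0$ twice and $\vartheta=\Phi_t\,dt$ once gives
$$
d^3\Phi_0(\xi)=-\Phi_{at}(\dot a,\beta)=-\delta\vartheta(\beta).
$$
Differentiating (6) along the arc gives, near $q_j$,
$$
H_\beta'=\xi^2[\varphi_j'',\varphi_j']+[\varphi_j',\ddot\varphi_j].
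$$
The last term remains holomorphic after multiplication by $\xi$. Substitution in (13) proves (12).

(b) We use Arnold's recognition of simple singularities [19]. In corank $1$ the type is $A_N$. In corank at least $3$ the singularity is not simple. In corank $2$ the cubic form decides:

* if it has three distinct linear factors, the type is $D_4$;
* if it has a double factor and a different simple factor, the type is $D_N$;
* if it is a nonzero cube, the singularity is simple exactly when $N\le8$, and the type is then $E_N$;
* if it vanishes, the singularity is not simple.

Here the corank is $r$. If $r=1$, there is one cusp of multiplicity $2$. It has type $(2,2k-1)$ for some $k\ge2$, and $N=k$ by (F3).

Let $r=2$. Let $n_j>m_j$ be the intersection number of $C_j$ with its tangent line. Then $[\varphi_j'',\varphi_j']$ vanishes to order exactly $m_j+n_j-3$ at $q_j$. There are two cases.

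*Two cusps, of types $(2,2k-1)$ and $(2,2l-1)$ with $2\le k\le l$.* Here $N=kl$. Let $\alpha_1,\alpha_2$ be the residues of $\xi$. The form (12) is $\gamma_1\alpha_1^3+\gamma_2\alpha_2^3$, and $\gamma_j\ne0$ exactly when $n_j=3$, that is, when $C_j$ has type $(2,3)$. For $k=l=2$ we get $D_4$. For $k=2<l$ the form is a nonzero cube. This gives $E_6$ for $l=3$, $E_8$ for $l=4$, and a non-simple singularity for $l\ge5$. For $k\ge3$ the form vanishes.

*One cusp of multiplicity $3$.* Write $\xi=\alpha_2s^{-2}+\alpha_1s^{-1}+O(1)$. If $n_1=4$, the cusp has type $(3,4)$ and $N=5$. The form is $\alpha_2^2(\gamma\alpha_1+\gamma'\alpha_2)$ with $\gamma\ne0$, which gives $D_5$. If $n_1=5$, the cusp has type $(3,5)$ and $N=7$. The form is a nonzero multiple of $\alpha_2^3$, which gives $E_7$. If $n_1\ge6$, the form vanishes.

Every row of the table is realized by Example 1. ∎

## 6. Conclusion

Near an isolated solution of the Riemann-Hilbert problem, the cusps of the twistor curve determine the number of solutions of the dDS hierarchy and the degree of the tau function. They also determine whether the caustic is simple and, if so, its type. No univalence or non-degeneracy is needed, and the only hypothesis, primitivity, is necessary for the solution to be isolated.

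The results are local and complex-analytic. They do not say how many branches satisfy the reality conditions of the DS-I or DS-II system, or how dispersion regularizes the singularities of Theorem 3.
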